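# Note on the strength of wavefront dislocations and the growth of the Chu–Mei quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waves in a wave group can merge or split at points where the amplitude vanishes. Karjanto and van Groesen showed that unboundedness of the Chu–Mei quotient is necessary for such a wavefront dislocation. In this Letter we obtain a condition that is both necessary and sufficient. At a distance $\xi$ from an isolated singular point of an analytic solution of the NLS equation, the peak of the quotient grows like $|\xi|^{-\alpha}$, where $\alpha$ is $1$ or an even integer. Dislocation occurs if and only if $\alpha\equiv2\pmod4$. For solutions that are only smooth, we show that the quotient at a dislocation cannot be $O(1/|\xi|)$, and that this rate is optimal. The examples that prove optimality have arbitrary strength, so the known prohibition of multiple dislocations fails for smooth waves. We also determine the strengths that occur at singular points of finite order for dispersion of any order $m$. They are the integers of modulus at most $m-1$ if $m$ is even, and all integers if $m$ is odd.

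*Keywords:* Vanishing amplitude; Wavefront dislocation; Chu–Mei quotient; Nonlinear Schrödinger equation; Higher-order dispersion; Soliton on finite background

## 1. Introduction

Wavefront dislocations were introduced by Nye and Berry [1] to describe the creation and annihilation of crests in a wave train. For surface water waves they were studied by Tanaka [2] and Trulsen [3]. In pattern formation the same events are called phase slips, and a rigorous local theory of nondegenerate phase slips is given in [4].

When a wave group is written in phase-amplitude variables, the dispersion relation acquires a term $\partial_t^2a/a$, where $a$ is the amplitude. This is the Chu–Mei quotient [5]. Up to a factor it is Bohm's quantum potential [6], and in quantum hydrodynamics vanishing amplitude is studied under the name of vacuum [7,8].

Karjanto and van Groesen [9] connected the two notions by showing that the quotient must be unbounded at a dislocation. The breather solutions of the nonlinear Schrödinger (NLS) equation are discussed from this point of view in [10]. Adachi and Ishikawa [11] classified phase singularities of low codimension, including those of Schrödinger waves. Berry and Dennis [12] found a 'paraxial prohibition' against dislocations of strength greater than one in linear paraxial waves.

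The condition of [9] gives no rate, and it does not separate dislocations from other singular points. We will see that it holds at every isolated singular point of every smooth field. In this Letter we show that the distinction lies in the rate of growth. For analytic solutions the growth exponent decides whether there is a dislocation, however degenerate the singular point may be (Proposition 5). For smooth solutions we find the optimal necessary rate, and we construct dislocations of every strength (Propositions 6 and 8).

Two of our tools are classical. The description of a phase by complex zeros goes back to Voelcker [13] and has recently been applied to dispersive propagation in [14]. The study of a multiple zero by rescaling to a polynomial solution is familiar from parabolic equations [15].

Section 2 contains the definitions and the polynomial waves that serve as local models. In Section 3 we first determine the possible strengths for dispersion of arbitrary order. We then study the quotient for the NLS equation, and apply the results to the soliton on finite background (SFB). Conclusions are drawn in Section 4.

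## 2. Preliminaries

### 2.1. Basic notions

As in [9], a wave group is a carrier wave multiplied by a complex amplitude $A(\xi,\tau)$. Here $\xi=x$ and $\tau=t-x/V_0$, with $V_0$ the group velocity. The basic model is the spatial NLS equation

$$
\partial_\xi A+i\beta\,\partial_\tau^2A+i\gamma|A|^2A=0, \tag{1}
$$

with real $\beta\ne0$ and real $\gamma$. The linear case $\gamma=0$ is included. Smooth means $C^\infty$, and analytic means real-analytic in $(\xi,\tau)$. Solutions need only be defined near the point considered.

A *singular point* is a zero of $A$, and we place it at the origin. Its *order* $n$ is the order of vanishing of $A(0,\tau)$ at $\tau=0$. If $n=\infty$ we call the point *flat*.

Away from singular points we write $A=ae^{i\phi}$ and $b=\log a$. The *strength* of an isolated singular point is the integer

$$
S=\frac1{2\pi}\oint d\phi, \tag{2}
$$

taken along a small counterclockwise contour in the $\xi\tau$-plane. The carrier wave does not contribute to this integral. There is a *wavefront dislocation* if $S\neq0$.

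The *Chu–Mei quotient* and its peak at the position $\xi$ are

$$
Q=\frac{\partial_\tau^2a}{a}=b_{\tau\tau}+b_\tau^2,\qquad M(\xi)=\max_{|\tau|\le\delta}|Q(\xi,\tau)|. \tag{3}
$$

We use $M$ only at isolated singular points, for small $\xi\ne0$ and a small fixed $\delta>0$. Another choice of $\delta$ changes $M$ by a bounded amount.

At an interior extremum of $b_\tau(\xi,\cdot)$ we have $b_\tau^2=Q$. Hence on a segment $\tau_1\le\tau\le\tau_2$ without singular points,

$$
b_\tau^2\le\max\Big\{\max_{[\tau_1,\tau_2]}Q(\xi,\cdot),\ b_\tau^2(\xi,\tau_1),\ b_\tau^2(\xi,\tau_2)\Big\}. \tag{4}
$$

This already gives the conclusion of [9, Proposition 1], with no equation and no assumption on the contour integral.

**Proposition 1.** *Let $A$ be $C^2$ near the closure of a bounded domain $D$ and nonzero on its boundary. If $D$ contains a singular point, then $Q$ is unbounded above in $D$.*

**Proof.** The singular points form a compact subset of $D$. Choose one, $(\xi_0,\tau_0)$, with least $\xi_0$. Choose a segment $\{\xi_0\}\times[\tau_1,\tau_2]\subset D$ through it whose end points are not singular. For $\xi$ slightly below $\xi_0$, the translated segment has no singular points. If $Q$ were bounded above, (4) would give $a(\xi,\tau_1)\le Ca(\xi,\tau_0)$ with $C$ independent of $\xi$. Letting $\xi\to\xi_0$ gives a contradiction. $\square$

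### 2.2. Polynomial wave fields

Fix $m\ge2$ and $c\ne0$. The solution of $\partial_\xi P=c\,\partial_\tau^mP$ with $P(0,\tau)=\tau^n$ is the Gould–Hopper polynomial [16]

$$
P_n(\xi,\tau)=\sum_{k=0}^{q}\frac{n!}{k!\,(n-mk)!}(c\xi)^k\tau^{n-mk},\qquad n=qm+r,\quad 0\le r<m. \tag{5}
$$

Let $p_n(s)=P_n(-1/c,s)$. This polynomial is real and monic, and it equals $s^r$ times a polynomial of degree $q$ in $s^m$. The following interlacing property is known, see [17]. We include a proof for completeness.

**Lemma 2.** *The polynomial $p_n$ has $q$ simple positive zeros $s_{n,1}>\dots>s_{n,q}$. For $n\ge m-1$, the positive zeros of $p_n,\dots,p_{n-m+1}$ are ordered as*

$$
s_{n,1}>s_{n-1,1}>\dots>s_{n-m+1,1}>s_{n,2}>s_{n-1,2}>\cdots. \tag{6}
$$

**Proof.** For $n\le m-1$ there are no positive zeros. Assume the statement up to some $n\ge m-1$, and use the recurrence

$$
p_{n+1}=s\,p_n-\frac{m\,n!}{(n-m+1)!}\,p_{n-m+1},
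$$

which follows from (5). By (6), $p_{n+1}$ has the sign $(-1)^j$ both at $s_{n,j}$ and at $s_{n-m+1,j}$. With the convention $s_{n-m+1,0}=\infty$, it therefore has a zero in $(s_{n,j},s_{n-m+1,j-1})$ for $1\le j\le q$. If $m$ divides $n+1$, then $p_{n+1}(0)$ has the sign $(-1)^{q+1}$, and there is one more zero in $(0,s_{n-m+1,q})$. By degree these are all the positive zeros, and they are simple. Their positions give (6) for $n+1$. $\square$

Thus the roots of $P_n(\xi,\cdot)$ are $0$, with multiplicity $r$, and the solutions of $\tau^m=-c\xi\,s_{n,j}^m$. For $m\ge3$, exactly $j$ zeros of $p_{n+2}$ exceed $s_{n,j}$, by (6). Hence

$$
p_{n+2}(s_{n,j})/p_n'(s_{n,j})<0,\qquad 1\le j\le q. \tag{7}
$$

## 3. Wavefront dislocations in wave groups

We now show that these polynomials govern every singular point of finite order. Flat singular points behave differently, and are treated in Subsections 3.3 and 3.4.

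### 3.1. Dispersive wave equations of arbitrary order

Consider the envelope equation

$$
\partial_\xi A=\sum_{l=0}^mc_l\,\partial_\tau^lA+F(A,\partial_\tau A,\dots,\partial_\tau^{m-1}A). \tag{8}
$$

The $c_l$ are constants, and $F$ is real-analytic and vanishes to second order at $0$. We assume that $c=c_m\ne0$ is imaginary for even $m$ and real for odd $m$, as is the case for a real dispersion relation. Equation (1) has $m=2$ and $c=-i\beta$.

Give $\tau$ weight $1$ and $\xi$ weight $m$. Suppose that the Taylor series of a smooth solution at a singular point is not zero. Let $P$ be its part of lowest weight $w$. The terms of weight $w-m$ in (8) give $\partial_\xi P=c\,\partial_\tau^mP$. So $P$ is a nonzero multiple of $P_w$, and $w=n$. In particular, all derivatives of $A$ vanish at a flat point, and isolated singular points of analytic solutions have finite order.

For $n<\infty$, the Malgrange preparation theorem [18, Theorem 7.5.5] gives a local factorization

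$$
A=UW,\qquad W(\xi,\tau)=\sum_{k=0}^nw_k(\xi)\tau^k=\prod_{j=1}^n\big(\tau-z_j(\xi)\big). \tag{9}
$$

Here $U$ and the $w_k$ are smooth and complex-valued, $U\ne0$, $w_n=1$, and $w_k(0)=0$ for $k<n$. If $A$ is analytic, the Weierstrass preparation theorem gives analytic factors.

The part of lowest weight of $W$ is $P_n$. Hence, as $\xi\to0^\pm$, the numbers $|\xi|^{-1/m}z_j(\xi)$ converge to the roots of $P_n(\pm1,\cdot)$.

If the singular point is isolated, no root is real for small $\xi\neq0$. Let $n_\pm$ be the number of roots in the upper half-plane for small $\pm\xi>0$. We evaluate (2) on the boundary of a rectangle $|\xi|\le\xi_0$, $|\tau|\le\delta$, and let $\xi_0\to0$. The factor $U$ contributes nothing, and the short sides contribute $o(1)$. As $\tau$ runs from $-\delta$ to $\delta$, the argument of $\tau-z_j$ changes by $\pi\operatorname{sgn}\operatorname{Im}z_j+o(1)$. Therefore

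$$
S=n_+-n_-. \tag{10}
$$

**Proposition 3.** *Let a smooth solution of (8) have an isolated singular point of finite order $n=qm+r$, where $0\le r<m$.*

*(a) If $m$ is even, then $|S|\le r\le m-1$.*

*(b) If $m$ is odd, then $|S|\le q+r$.*

*For every equation (8), local analytic solutions realize all strengths with $|S|\le m-1$ if $m$ is even, and all integer strengths if $m$ is odd.*

**Proof.** For even $m$, each equation $\tau^m=-c\xi s_{n,j}^m$ has $m/2$ roots in each open half-plane, for both signs of $\xi$. So $n_\pm$ both lie between $qm/2$ and $qm/2+r$. For odd $m$, each equation has $(m-1)/2$ roots in each half-plane and one real root. So $n_\pm$ both lie between $q(m-1)/2$ and $q(m-1)/2+q+r$. The bounds follow from (10).

To construct examples, solve (8) for $\partial_\tau^mA$. By the Cauchy–Kovalevskaya theorem, any analytic Cauchy data $A,\dots,\partial_\tau^{m-1}A$ on $\tau=0$ determine a local analytic solution. Take the Cauchy data of $V=(\tau\mp i\xi)^r$ with $1\le r<m$, or of $V=\tau-i\xi^2$. Then $A=V+O(|\tau|^m)=V(1+o(1))$. The singular point is isolated, with $S=\pm r$ or $S=0$ respectively.

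Now let $m$ be odd and $n=qm$ with $q\ge1$. Extracting the nonvanishing factor $\exp(-c_{m-1}\tau/(mc))$ from $A$, we may assume $c_{m-1}=0$. The nonlinearity then depends analytically on $\tau$, and remains at least quadratic in its other arguments.

Take the Cauchy data of $P_n+iLP_{n+2}$, with $L$ real. A polynomial is determined by its Cauchy data and its image under $\partial_\xi-c\partial_\tau^m$, so we can compute $A$ weight by weight. The lowest part is $P_n$. The nonlinearity has weight at least $2(n-m+1)\ge n-m+2$, so the part of $A$ of weight $n+1$ vanishes. The part of weight $n+2$ is $iLP_{n+2}$ plus a polynomial independent of $L$.

Define a real $\varepsilon$ by $\varepsilon^m=-c\xi$. Extending $A$ holomorphically in $\tau$, we get

$$
\varepsilon^{-n}A(\xi,\varepsilon s)=p_n(s)+\varepsilon^2\big[R(s)+iLp_{n+2}(s)\big]+O(\varepsilon^3),
$$

locally uniformly in $s\in\mathbb C$, with $R$ independent of $L$. The root near $\varepsilon s_{n,j}$ has imaginary part

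$$
-\varepsilon^3\,\frac{\operatorname{Im}R(s_{n,j})+Lp_{n+2}(s_{n,j})}{p_n'(s_{n,j})}+O(\varepsilon^4).
$$

Fix $|L|$ large. By (7), these $q$ imaginary parts all have the sign of $L\varepsilon$ for small $\varepsilon\neq0$. The other roots are not real and are equally divided between the half-planes. Hence the singular point is isolated, and the two signs of $L$ give $S=q$ and $S=-q$. $\square$

For $m=2$, the bound $|S|\le1$ is the prohibition of Berry and Dennis [12], here for nonlinear equations and every finite order. Third-order dispersion removes the prohibition entirely, and fourth-order dispersion restores it with the bound $3$.

### 3.2. The Chu–Mei quotient at singular points of finite order

From now on the equation is (1).

**Proposition 4.** *Let a smooth solution of (1) have a singular point of finite order $n$ at the origin.*

*(a) If $n$ is even, the point is isolated, $S=0$, and $M(\xi)\sim C_n/|\beta\xi|$ as $\xi\to0$. The constant $C_n>0$ depends only on $n$.*

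*(b) If $n$ is odd, there is a smooth complex function $z(\xi)$ with $z(0)=0$, analytic if $A$ is analytic, with the following properties. Put $y=\operatorname{Im}z$. The singular points near the origin are the points $(\xi,z(\xi))$ with $y(\xi)=0$. If the origin is isolated among them, then for small $\xi_0>0$*

$$
S=\frac{\operatorname{sgn}y(\xi_0)-\operatorname{sgn}y(-\xi_0)}2,\qquad M(\xi)=\frac{1+O(|\xi|^{1/2})}{y(\xi)^2}. \tag{11}
$$

*(c) The quotient $Q$ is bounded near the origin if and only if $n=1$ and $y\equiv0$ near $0$, that is, at a simple zero on a curve of singular points.*

**Proof.** By (9),

$$
b_\tau=\operatorname{Re}\sum_j\frac1{\tau-z_j}+O(1),\qquad b_{\tau\tau}=-\operatorname{Re}\sum_j\frac1{(\tau-z_j)^2}+O(1).
$$

The $2q$ nonzero roots of $P_n(\pm1,\cdot)$ are not real. So the corresponding $z_j$ satisfy $|\tau-z_j|^{-2}\le C/(|\xi|+\tau^2)$ for real $\tau$, and $q$ of them lie in each half-plane.

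(a) These are all the roots. Hence the point is isolated, $S=0$, and $|\xi\,Q(\xi,|\xi|^{1/2}s)|\le C/(1+s^2)$. Moreover, $|\xi|Q(\xi,|\xi|^{1/2}s)$ converges locally uniformly to the Chu–Mei quotient of $P_n$ at $(\pm1,s)$. Thus $|\xi|M(\xi)$ converges to the maximum modulus of that quotient. The maximum is positive because $|P_n(\pm1,s)|$ is not affine in $s$. It is the same for both signs because $P_n(-1,s)=\overline{P_n(1,s)}$. By scaling it has the form $C_n/|\beta|$.

(b) Here $n=2q+1$. The coefficient $w_k$ vanishes to order at least $(n-k)/2$, and $w_1$ vanishes to order exactly $q$. Hence $\xi^{-q-1}W(\xi,\xi s)$ is a polynomial in $s$ with smooth coefficients, and at $\xi=0$ it has degree exactly one. By the implicit function theorem, the remaining root is $z=\xi s(\xi)$ with $s$ smooth, or analytic in the analytic case. It is the only root that can be real. This gives the description of the singular points and, by (10), the formula for $S$.

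Separating the factor $|\tau-z|$ from $a$, we find

$$
Q=\frac{y^2}{|\tau-z|^4}+O\big(|y|^{-1}|\xi|^{-1/2}+|\xi|^{-1}\big).
$$

The first term has maximum $y^{-2}$, attained at $\tau=\operatorname{Re}z$. Since $y=O(\xi)$, the error is $y^{-2}O(|\xi|^{1/2})$.

(c) If $n\ge2$, then $Q(0,\tau)\sim n(n-1)/\tau^2$ is unbounded. Let $n=1$, so that $A=U\cdot(\tau-z)$. Wherever $y\ne0$ we have $Q(\xi,\operatorname{Re}z)=y^{-2}+O(1)$. So boundedness forces $y\equiv0$ near $0$.

Conversely, let $z$ be real. On the curve $\tau=z(\xi)$, equation (1) reads $z'U=2i\beta U_\tau$. Thus $U_\tau/U$ is imaginary there, and $\partial_\tau|U|$ vanishes on the curve. It follows that

$$
Q=\frac{2\,\partial_\tau|U|}{(\tau-z)|U|}+\frac{\partial_\tau^2|U|}{|U|}
$$

is bounded. $\square$

We can now state the criterion for dislocation.

**Proposition 5.** *At an isolated singular point of an analytic solution of (1),*

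$$
M(\xi)\sim C|\xi|^{-\alpha}\quad(\xi\to0),\qquad C>0,\quad \alpha\in\{1,2,4,6,8,\dots\}.
$$

*There is a wavefront dislocation if and only if $\alpha\equiv2\pmod4$, and then $S=\pm1$. Each of these exponents occurs for every $\beta\ne0$ and $\gamma$.*

**Proof.** The order is finite. If it is even, then $\alpha=1$ and $S=0$. If it is odd, $y$ is analytic and not identically zero, so $y\sim y_0\xi^j$ with $y_0\ne0$ and $j\ge1$. By (11), $\alpha=2j$, and $S\neq0$ exactly when $j$ is odd.

The Cauchy data of $P_2$ give a solution with $n=2$, and so $\alpha=1$. Those of $\tau-i\xi^j$ give $A=\tau-i\xi^j+O(\tau^2)$. Then $z=i\xi^j+O(\xi^{2j})$ and $\alpha=2j$. $\square$

The same proof applies to a smooth solution if the order is finite and $M$ is bounded by some power of $1/|\xi|$.

### 3.3. The Chu–Mei quotient for arbitrary smooth wave groups

We now drop the assumption of finite order. By rescaling $\xi$, and conjugating $A$ if necessary, we may take $\beta=-1$ in this subsection and the next. Conjugation preserves $Q$ and reverses the sign of $S$. The phase-amplitude equations become

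$$
\phi_\xi+\phi_\tau^2=Q-\gamma a^2,\qquad b_\xi=-\phi_{\tau\tau}-2b_\tau\phi_\tau. \tag{12}
$$

The next proof averages a logarithm against a parabolically scaled weight, a device that goes back to Nash [19].

**Proposition 6.** *Let a smooth solution of (1) have an isolated singular point at the origin. If $M(\xi)=O(1/|\xi|)$ as $\xi\to0$ from one side, then the order is finite and even. Consequently, a necessary condition for wavefront dislocation is*

$$
\limsup_{\xi\to0^+}|\xi|M(\xi)=\limsup_{\xi\to0^-}|\xi|M(\xi)=\infty .
$$

**Proof.** Since $\overline{A(-\xi,\tau)}$ is also a solution, we may assume that the bound holds for $\xi>0$. Work in $0<\xi\le\xi_0$, $|\tau|\le\delta$, with $\xi_0\le\min(\delta^2,1/2)$ small. There $\phi$ has a smooth branch. Both $\phi$ and $b_\tau$ are bounded on the three sides $\tau=\pm\delta$ and $\xi=\xi_0$. By (4) and (12), there is a constant $K$ with

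$$
|b_\tau|\le K\xi^{-1/2},\qquad |\phi_\xi+\phi_\tau^2|<K/\xi .
$$

We first bound the phase from above. Wherever $\phi_\tau=0$, the function $\phi+K\log\xi$ has positive $\xi$-derivative. Its maximum over any rectangle $[\xi_1,\xi_0]\times[-\delta,\delta]$ with $\xi_1>0$ is therefore attained on the three sides above. Hence $\phi\le C\log(1/\xi)$.

Fix a real $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta^2=1$, and put

$$
\langle f\rangle(\xi)=\int f(\xi,\xi^{1/2}s)\,\zeta(s)^2\,ds,\qquad E=\langle\phi_\tau^2\rangle .
$$

Then $\langle f\rangle'=\langle f_\xi+\tau f_\tau/(2\xi)\rangle$. By the Cauchy–Schwarz inequality,

$$
\langle\phi\rangle'\le-E+K/\xi+\tfrac12(E/\xi)^{1/2}\le-\tfrac12E+C/\xi .
$$

Integrating, and using the upper bound for $\phi$, we obtain

$$
\tfrac12\int_\xi^{\xi_0}E\le\langle\phi\rangle(\xi)-\langle\phi\rangle(\xi_0)+C\log(1/\xi)\le C'\log(1/\xi).
$$

An integration by parts gives $|\langle\phi_{\tau\tau}\rangle|\le2\|\zeta'\|_{L^2}(E/\xi)^{1/2}$. The second equation in (12) and the bound on $b_\tau$ then yield

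$$
|\langle b\rangle'|\le C(E/\xi)^{1/2}+C/\xi\le C'(E+1/\xi).
$$

Hence $\langle b\rangle\ge-C\log(1/\xi)$. So for each small $\xi$ there is a $\tau$ with $|\tau|\le\xi^{1/2}$ and $a(\xi,\tau)\ge\xi^{C}$. This is impossible at a flat point, so $n<\infty$.

If $n$ were odd, (11) and $y=O(\xi)$ would bound $M$ below by a positive multiple of $\xi^{-2}$. Thus $n$ is even, and $S=0$ by Proposition 4(a). $\square$

### 3.4. Wave fields with dislocations of arbitrary strength

We will show that the rate in Proposition 6 is optimal, and that Proposition 3(a) fails for (1) at flat points. The solution will pass through homogeneous waves of increasing degree as the origin is approached. Passing through such a sequence of model solutions is a familiar idea in counterexamples to unique continuation, see for instance [20].

Let $T(\xi)=\exp(i\xi\partial_\tau^2)$ be the linear evolution on tempered distributions. Put

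$$
\Sigma=\{|\xi|+\tau^2=1\},\qquad \|B\|_\Sigma=\max_{l\le2}\max_\Sigma|\partial_\tau^lB| .
$$

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. We use data $v$ that are smooth for $\tau\neq0$ and satisfy, for some integer $d\ge3$,

$$
|\tau^kv^{(k)}(\tau)|\le C_k\big(|\tau|^3+|\tau|^d\big),\qquad k\ge0. \tag{13}
$$

With $\tilde v=(1-\chi)v$, Taylor's formula gives

$$
T(\xi)v=T(\xi)(\chi v)+\sum_{k<d}\frac{(i\xi)^k}{k!}\tilde v^{(2k)}+\int_0^\xi\frac{i^d(\xi-\xi')^{d-1}}{(d-1)!}\,T(\xi')\tilde v^{(2d)}\,d\xi' .
$$

Both $\chi v$ and $\tilde v^{(2d)}$ lie in the Sobolev space $H^3$, on which $T$ is unitary. So $Tv$ and its first two $\tau$-derivatives are continuous. Dominated convergence gives the following continuity property.

**(C)** If a sequence $v$ satisfies (13) uniformly and tends to $0$ in $C^\infty_{\rm loc}(\mathbb R\setminus\{0\})$, then $\|Tv\|_\Sigma\to0$.

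**Lemma 7.** *For every integer $N$ there is a smooth positive function $\lambda(\mu)$, $\mu\ge3$, with the following property. The linear wave*

$$
Y_\mu=T(\xi)\big[(-\tau)_+^\mu+(-1)^N\lambda(\mu)\,\tau_+^\mu\big]
$$

*vanishes only at the origin, and has strength $N$ there.*

**Proof.** The wave $X=T(\xi)\tau_+^\mu$ satisfies $X(\rho^2\xi,\rho\tau)=\rho^\mu X(\xi,\tau)$ for $\rho>0$. Let $f(s)=X(1,s)$. Continuity of $X$ at $(0,1)$ gives $f(s)\sim s^\mu$ as $s\to+\infty$.

To find $f$, multiply the data by $e^{-\epsilon\tau}$, rotate the contour in the Fresnel integral through $\pi/4$, and let $\epsilon\to0$. This gives

$$
f(s)=\frac{e^{i\pi\mu/4}}{\sqrt{4\pi}}\,e^{is^2/4}\int_0^\infty w^\mu\exp\Big(-\frac{w^2}4+\frac{e^{-i\pi/4}sw}2\Big)\,dw .
$$

Thus $f$ is smooth in $(\mu,s)$. Rescaling $w$ by $|s|$ shows that, as $s\to-\infty$, we have $f\sim C|s|^{-\mu-1}e^{is^2/4}$ with $C\ne0$, and $f'=O(|s|^{-\mu})$.

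By homogeneity, both $f(s)$ and $f(-s)$ solve $2ig''=\mu g-sg'$. For any solution $g$ of this equation,

$$
J_g=\operatorname{Im}(\bar gg')-\frac s4|g|^2\qquad\text{satisfies}\qquad J_g'=-\frac{2\mu+1}4|g|^2 .
$$

For $g\not\equiv0$, the function $J_g$ is strictly decreasing and vanishes at the zeros of $g$. So $g$ has at most one real zero. Since $J_f(-\infty)=0$, we have $J_f<0$. Therefore $f$ has no real zero, and $(\arg f)'<s/4$.

Consider

$$
R(s)=f(-s)/f(s),\qquad \theta(s)=\arg f(-s)-\arg f(s).
$$

The function $\theta$ is odd, $\theta'>0$, and $\theta=s^2/4+O(1)$ as $s\to+\infty$. Hence we can write $R=\ell(\theta)e^{i\theta}$, where $\ell>0$ is defined for all real $\theta$ and is smooth in $(\mu,\theta)$. It tends to $0$ at $+\infty$ and to $\infty$ at $-\infty$.

The map $R$ is injective, because $f(-s)-Cf(s)$ has at most one real zero for each constant $C$. So $\ell(\theta+2\pi)-\ell(\theta)$ never vanishes. Since $\ell\to0$ at $+\infty$, this difference is negative. We define

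$$
\lambda=\tfrac12\big[\ell((N-1)\pi)+\ell((N+1)\pi)\big],\qquad Z=(-1)^NR/\lambda,
$$

and we define $s_*$ by $\theta(s_*)=N\pi$.

Then $Z(s_*)>0$, and $Z$ is negative real only where $\theta-N\pi$ is an odd multiple of $\pi$. At such points $|Z|>1$ if $s<s_*$, and $|Z|<1$ if $s>s_*$. Write

$$
Y_\mu(1,s)=\begin{cases}f(-s)\,(1+1/Z),& s\le s_*,\\[2pt] (-1)^N\lambda f(s)\,(1+Z),& s\ge s_*.\end{cases}
$$

On each half-line the last factor avoids $(-\infty,0]$, is positive at $s_*$, and tends to $1$ at infinity. So $Y_\mu(1,s)\ne0$, and these factors cause no net change of argument. The two contributions of $f$ add up to $\arg f(-s_*)-\arg f(s_*)=N\pi$.

By homogeneity, $N\pi$ is the change of phase along the half $\xi\ge0$ of $\Sigma$. The data are real and nonzero for $\tau\neq0$, and $Y_\mu(-\xi,\tau)=\overline{Y_\mu(\xi,\tau)}$. Hence there are no zeros on $\Sigma$, and the other half also contributes $N\pi$. $\square$

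We will use the standard well-posedness of (1), see [21, Chapter 3]. For each integer $k\ge1$, the map from data in $H^k(\mathbb R)$ to solutions in $C([-1,1];H^k)$ is continuous, and it is bounded on bounded sets.

**Proposition 8.** *Let $\beta\ne0$ and $\gamma$ be real, let $N$ be an integer, and let $h(\xi)\to\infty$ as $\xi\to0$, however slowly. Then (1) has a smooth solution, with $A(0,\cdot)$ compactly supported, for which the origin is an isolated singular point and*

$$
S=N,\qquad M(\xi)\le h(\xi)/|\xi|\quad\text{for small }\xi\ne0 .
$$

**Proof.** *Step 1: approximating solutions.* Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The numbers $L_{10},L_{11},\ldots\ge1$ will be chosen in Step 4. For $j\ge9$ put

$$
\mu_j(u)=9+\sum_{i=10}^j\psi(u/L_i),
$$

which increases from $9$ to $j$. With $u=-\log|\tau|$, define

$$
v_j(\tau)=\chi(\tau)\exp\Big(-\int_0^u\mu_j\Big)\times\begin{cases}1,&\tau<0,\\ (-1)^N\lambda(\mu_j(u)),&\tau>0.\end{cases}
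$$

Then $v_j\in H^j$, and $v_j(-\rho)\ge\rho^j$ for $0<\rho\le\frac12$. Let $A_j$ be the solution of (1) with data $v_j$.

For a field $B$, write $B^\rho(\xi,\tau)=B(\rho^2\xi,\rho\tau)/B(0,-\rho)$. Let $4\epsilon_j$ be the minimum of $|Y_\mu|$ over $\Sigma$ and $9\le\mu\le j$. It is positive by Lemma 7 and (C), and nonincreasing in $j$.

We claim that for each $j\ge10$ there is a $u_j\ge1$, depending on $L_{10},\dots,L_{j-1}$ but not on $L_j$, such that

$$
\|A_j^\rho-Y_{\mu_j(u)}\|_\Sigma\le\epsilon_j\qquad\text{for }\rho=e^{-u},\ u\ge u_j. \tag{14}
$$

In Steps 2 and 3 we fix $j$, and all constants are independent of $L_j$.

*Step 2: the linear part of (14).* For $k\ge1$, the derivative $\mu_j^{(k)}(u)$ is bounded and is $O(u^{-k})$ as $u\to\infty$, uniformly in the $L_i$. Hence the differences

$$
v_j(\rho\tau)/v_j(-\rho)-Y_{\mu_j(u)}(0,\tau),\qquad \rho=e^{-u},
$$

satisfy (13) uniformly, with $d=j$. As $u\to\infty$ they tend to zero in $C^\infty_{\rm loc}(\mathbb R\setminus\{0\})$, uniformly in the $L_i$. By (C), $\|(Tv_j)^\rho-Y_{\mu_j(u)}\|_\Sigma\to0$ with the same uniformity.

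*Step 3: the nonlinear part of (14).* Since $\mu_j\ge\mu_{j-1}$, we have

$$
|v_j^{(k)}(\tau)|\le C|\tau|^{j-1-k},\qquad k\le j-1. \tag{15}
$$

So $A_j$ is bounded in $C([-1,1];H^{j-1})$.

By (1), $\partial_\xi^k\partial_\tau^lA_j$ is a polynomial without constant term in the $\tau$-derivatives of $A_j$ and $\bar A_j$ of order at most $2k+l$. For $2k+l\le j-2$ it is therefore continuous and bounded, and at $\xi=0$ it is $O(|\tau|^{j-1-2k-l})$. Put $K=j-3$. Taylor's formula in $\xi$, with remainder of order $\lfloor(j-2-l)/2\rfloor$, gives

$$
|\partial_\tau^lA_j|\le C\big(|\xi|^{1/2}+|\tau|\big)^{K-l},\qquad l\le K.
$$

Thus $G=|A_j|^2A_j$ satisfies $|\partial_\tau^lG|\le C(|\xi|^{1/2}+|\tau|)^{3K-l}$ for $l\le K$. These derivatives of $G$ are also bounded in $L^1(d\tau)$.

At a point with $|\xi|+\tau^2=\rho^2$ small, we use Duhamel's formula

$$
A_j-Tv_j=-i\gamma\int_0^\xi T(\xi-\xi')\,G(\xi',\cdot)\,d\xi' .
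$$

Split $G(\xi',w)=G_1+G_2$, with $G_1=\chi(w/(4\rho))\,G$. Then $\|G_1\|_{H^3}=O(\rho^{3K-3})$.

On the support of $G_2$ we have $|w|\ge2\rho$, and so $|w-\tau|\ge|w|/2$. Put $t=\xi-\xi'$, and integrate by parts $K-2$ times against the kernel $(4\pi it)^{-1/2}e^{i(\tau-w)^2/(4t)}$. For $l\le2$ this gives

$$
|\partial_\tau^lT(t)G_2|\le C|t|^{K-5/2}\sum_{k\le K-2}\int|w|^{k-2K+4}\,|\partial_w^{k+l}G_2|\,dw=O(\rho^{2K-5}).
$$

Here the integrands are $O(|w|^{K+4-l})$ for $|w|\le1$, and the $L^1$ bounds apply for $|w|\ge1$.

It follows that $\partial_\tau^l(A_j-Tv_j)=O(\rho^{2K-3})=O(\rho^{2j-9})$ for $l\le2$. Dividing by $v_j(-\rho)\ge\rho^j$, we get $\|A_j^\rho-(Tv_j)^\rho\|_\Sigma=O(\rho^{j-9})$. This tends to zero, and together with Step 2 it proves (14).

*Step 4: passing to the limit.* For a nonvanishing field $B$, the modulus of the Chu–Mei quotient is at most $|B_{\tau\tau}/B|+|B_\tau/B|^2$. So there is a constant $\Lambda_j$ that bounds it on $\Sigma$ whenever $\|B-Y_\mu\|_\Sigma\le2\epsilon_j$ for some $\mu\in[9,j]$. This constant does not depend on the $L_i$.

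We choose $u_{10},L_{10},u_{11},L_{11},\dots$ in this order. Take $u_j$ as in (14), and enlarge it so that the sequence increases to infinity and $h(\xi)\ge\Lambda_j$ for $0<|\xi|\le e^{-2u_j}$.

The difference $v_j-v_{j-1}$ is supported in $|\tau|\le e^{-L_j}$ and obeys the bounds (15). So it tends to zero in $H^{j-1}$ as $L_j\to\infty$. We can therefore choose $L_j\ge u_j$ with

$$
\sup_{|\xi|\le1}\|A_j-A_{j-1}\|_{H^{j-1}}\le2^{-j}\epsilon_je^{-ju_j}. \tag{16}
$$

For every $k$, the $A_j$ with $j\ge k$ converge in $C([-1,1];H^k)$. The limit $A$ is a smooth solution of (1), and its data are supported in $[-1,1]$.

Let $\rho=e^{-u}$ with $u_j\le u\le u_{j+1}$. Since $L_i\ge u$ for $i>j$, we have $A(0,-\rho)=v_j(-\rho)\ge e^{-ju_{j+1}}$. Summing (16) over the indices above $j$ gives $\|A^\rho-A_j^\rho\|_\Sigma\le\epsilon_j$. By (14),

$$
\|A^\rho-Y_{\mu_j(u)}\|_\Sigma\le2\epsilon_j\le\tfrac12\min_\Sigma|Y_{\mu_j(u)}| .
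$$

So $A$ has no zero on the curve $|\xi|+\tau^2=\rho^2$, and its phase changes by $2\pi N$ along this curve. At the points of the curve with $\xi\neq0$ we also have $|Q|\le\Lambda_j\rho^{-2}\le h(\xi)/|\xi|$. These curves fill a punctured neighbourhood of the origin, which completes the proof. $\square$

### 3.5. SFB wave field

For $\beta=\gamma=1$, the soliton on finite background [9,22] can be written as

$$
A=e^{-i\xi}\,\frac{(\nu^2-1)\cosh\sigma\xi+\kappa\cos\nu\tau-i\sigma\sinh\sigma\xi}{\cosh\sigma\xi-\kappa\cos\nu\tau},
$$

where $0<\nu<\sqrt2$, $\sigma=\nu\sqrt{2-\nu^2}$ and $\kappa=\sqrt{1-\nu^2/2}$. Its singular points are the points $(0,\hat\tau)$ with $\kappa\cos\nu\hat\tau=1-\nu^2$. They exist for $\nu^2\le\frac32$, and they satisfy $\kappa^2\sin^2\nu\hat\tau=\nu^2(\frac32-\nu^2)$.

For $\nu^2<\frac32$ the order is one. Linearizing the numerator gives $y=-\sigma^2\xi/(\kappa\nu\sin\nu\hat\tau)+O(\xi^2)$. By (11),

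$$
S=-\operatorname{sgn}\sin\nu\hat\tau,\qquad M(\xi)\sim\frac{\frac32-\nu^2}{(2-\nu^2)^2}\,\frac1{\xi^2}.
$$

For $\nu^2=\frac32$, the two singular points in each period coalesce into one of order two. Then $\alpha=1$ and $S=0$. Thus the SFB family itself contains a wave with an unbounded Chu–Mei quotient and no dislocation, and the exponent detects the transition.

## 4. Conclusions

Unboundedness of the Chu–Mei quotient accompanies every isolated singular point, so information about dislocation has to come from its rate of growth. For analytic solutions of the NLS equation, dislocation occurs exactly when the growth exponent is $2,6,10,\dots$. It can therefore be recognized from the amplitude alone.

For smooth solutions, a dislocation rules out the bound $M=O(1/|\xi|)$, and no weaker bound of the form $h(\xi)/|\xi|$ with $h\to\infty$ is ruled out. In particular, the exponent criterion does not extend to flat points. Dislocations of strength greater than one exist, but only at flat points.

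With higher-order dispersion, the strengths at points of finite order are bounded precisely when the order of the dispersion is even. All these results concern envelope equations with polynomial dispersion; we have not treated the nonlocal dispersion of the full water wave problem.
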